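\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathbb M}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\T}{\mathrm T}
\newcommand{\bF}{\mathbf F}
\newcommand{\sa}{\mathsf a}
\newcommand{\scc}{\mathsf c}
\newcommand{\sg}{\mathsf g}
\newcommand{\sU}{\mathsf U}
\newcommand{\sV}{\mathsf V}
\newcommand{\supp}{\operatorname{supp}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}

\begin{document}
\title{A quasi-polylogarithmic square function estimate for the moment curve in $\R^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
For $n\ge3$ we prove the square function estimate for the moment curve in $\R^n$, in the whole range $2\le p\le\frac{n(n+1)}2+1$, with the loss $C_\varepsilon R^\varepsilon$ replaced by $\exp((\log\log R)^{C_n})$. At the endpoint a loss of $\log R$ is necessary. The proof joins the high-low method to an incidence estimate for light planks, which we obtain from an entropy argument.
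\end{abstract}
\maketitle

\section{Introduction}

Fix $n\ge3$ and let $\gamma(t)=(t,t^2,\dots,t^n)$. Given $R\in2^{n\mathbb N}$, put $N=R^{1/n}$, cut $[0,1]$ into $N$ equal intervals $I_\theta$, and form the blocks
\[\theta=\Big\{\gamma(t)+\sum_{j=1}^n\lambda_j\gamma^{(j)}(t):t\in I_\theta,\ |\lambda_j|\le N^{-j}\Big\}.\]
Our subject is the growth of the least constant $\M^n_p(R)$ such that
\begin{equation}\label{sq}
\int_{\R^n}|f|^p\le\M^n_p(R)\int_{\R^n}S^p,\qquad f=\sum_\theta f_\theta,\quad S=\Big(\sum_\theta|f_\theta|^2\Big)^{1/2},
\end{equation}
for all Schwartz functions $f_\theta$ with $\supp\widehat{f_\theta}\subset\theta$. Put $p_n=\frac{n(n+1)}2+1$. Maldague \cite{Ma} for $n=3$, and Guth and Maldague \cite{GM} for all $n$, proved that $\M^n_p(R)\le C_\varepsilon R^\varepsilon$ when $2\le p\le p_n$. This fails for larger $p$. Counting arguments going back to Fefferman and C\'ordoba \cite{Fe,Co} remove the loss for even $p\le2n$ \cite{GPRY}. The wave envelope estimates of \cite{GMO,JO} retain the factor $R^\varepsilon$.

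In decoupling for the parabola, the loss was reduced to a power of $\log R$ in \cite{GMW}, and sharp or lossless bounds have since appeared in \cite{DFGGL,LY,Du}. Schippa \cite{Sc} quantified decoupling for the cubic curve. For \eqref{sq} at $p=p_n$ we know of no earlier improvement on $R^\varepsilon$ in any dimension $n\ge3$. We prove the following.

\begin{theorem}\label{main}
There is a constant $C_n$ such that, for all $2\le p\le p_n$ and $R\ge16$,
\[\M^n_p(R)\le C_n\exp\big((\log\log R)^{C_n}\big).\]
\end{theorem}

\begin{theorem}\label{lower}
At the critical exponent, $\M^n_{p_n}(R)\ge c_n\log R$.
\end{theorem}

Thus $\log\M^n_{p_n}(R)$ lies between two powers of $\log\log R$. We expect that Theorem \ref{lower} is sharp and that $\M^n_p(R)$ is bounded for $p<p_n$. We prove neither statement. The second would imply part of the diameter-free Vinogradov conjecture discussed in \cite{CDW}.

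The proof is self-contained, and uses neither decoupling nor induction on dimension. The high-low method and the reduction to well-spaced frequencies come from \cite{GMW}. From \cite{Ma,GM} we take the plan of combining a cone estimate for the high part of a square function with multilinear restriction, as well as the final recursion in the scale. The main new ingredient is Proposition \ref{inc}, which replaces the estimates for Taylor cones in \cite{GM}.

Constants depend only on $n$ unless we say otherwise, and $C$ may change from line to line. Let $\ell=\log_2N$, which we assume to be large, and write $a\lessapprox b$ for $a\le\exp((\log\ell)^C)\,b$. Let $q=p_{n-1}$, so that $p_n=q+n$ and $q>n$. We identify $y\in\R^n$ with the polynomial $y(t)=y\cdot\gamma'(t)$ of degree at most $n-1$. Then $e_1$ is the constant polynomial $1$. For $s\in\R$ we write $x+s$ for $x+se_1$, and functions of one variable are convolved along $e_1$.

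A family of Schwartz functions $f_\theta$ is \emph{admissible at scale $N$} if there are $N^{-1}$-separated points $t_\theta\in[0,1]$ with
\[|(\xi-\gamma(t_\theta))\cdot y|\le C_0N^{-1}\sup_{|t-t_\theta|\le1/N}|y(t)|\qquad(\xi\in\supp\widehat{f_\theta},\ y\in\R^n).\]
Here $C_0$ is fixed so large that the families in \eqref{sq} are admissible. Fix $2\le p\le p_n$. Let $\T(N)$ be the best constant in \eqref{sq} for families admissible at some scale in $[1,N]$. It is finite by Cauchy--Schwarz. Theorem \ref{main} rests on two propositions.

\begin{proposition}\label{inc}
Let $M\ge1$ and $2^{-\ell}\le\delta\le1$. Let $\mathcal T\subset[0,1)$ be $\delta$-separated, and put $|y|_t=\sup_{|t'-t|\le\delta}|y(t')|$. Suppose that bounded continuous functions $F_t$ and nonnegative functions $h_t,A_t,\omega$ on $\R^n$ satisfy, for all $t\in\mathcal T$, $x,y\in\R^n$ and $s\in\R$:
\begin{enumerate}
\item[(a)] $s\mapsto F_t(x+s)$ has Fourier support in $\{\frac12\le|\xi|\le2\}$, and $|F_t(x+s)|\le\ell^M(1+|s|)^Mh_t(x)$;
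\item[(b)] $|F_t|\le A_t$, and $|F_t(x+y)-F_t(x)|\le|y|_tA_t(x)$ if $|y|_t\le1$;
\item[(c)] $A_t(x+y)\le\ell^M(1+|y|_t)^MA_t(x)$, and the same holds for $\omega$.
\end{enumerate}
Let $h=\sum_th_t$ and $X=\{|\sum_tF_t|\ge\ell^{-M}h>0\}$. Then, with constants depending also on $M$,
\[\int_Xh^r\omega\lessapprox\sum_{t\in\mathcal T}\int A_t^r\,\omega\qquad(1\le r\le q).\]
\end{proposition}

\begin{proposition}\label{rec}
We have $\T(N)\lessapprox\T(N^{1-1/(4n^2)})$.
\end{proposition}

Applying Proposition \ref{rec} $O(\log\ell)$ times reaches a bounded scale and proves Theorem \ref{main}. We prove Proposition \ref{inc} in \S\ref{s2}--\ref{s3} and deduce Proposition \ref{rec} from it in \S\ref{s4}--\ref{s5}. Theorem \ref{lower} is proved in \S\ref{s6}.

\subsection{Description of geometries}
For an interval $I\subset[-1,2]$ put $\|y\|_{I,k}=2^{-k}\sup_I|y(t)|$. If $|I|=2^{-k}$ we write $\|y\|_I$; the unit ball of this norm is the plank dual to the arc $\gamma(I)$. Let $f_I=\sum_{t_\theta\in I}f_\theta$ and $S_I^2=\sum_{t_\theta\in I}|f_\theta|^2$. We use three elementary facts.
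\begin{enumerate}
\item If $|I|\ge2^{-k}$, then $2^{-nk}|y|\lesssim\|y\|_{I,k}\lesssim2^{-k}|y|$.
\item If $|\tau|\ge N^{-1}$, $t\in\tau$ and $\xi\in\supp\widehat{f_\tau}$, then $|(\xi-\gamma(t))\cdot y|\lesssim\|y\|_\tau$ for all $y$.
\item Affine rescaling of $t$ preserves admissibility. So for disjoint intervals $\tau$ of length $2^{-k}\ge N^{-1}$,
\begin{equation}\label{resc}\sum_\tau\int|f_\tau|^p\le\T(2^{-k}N)\int S^p.\end{equation}
\end{enumerate}

\subsection{An informal account of the argument}
Nothing later depends on this subsection. Suppose that $\mu$ of the $F_t$ have size one at $x$ and add with little cancellation. Moving to $x+y$ turns the phase of $F_t$ by about $y(t)$. So if $x+y$ is a second such point and $y$ is small on an interval, then $y$ must be almost constant on the relevant $t$ in that interval. This lets us locate $x$ inside a plank, one scale at a time, with ratio $K$ between scales. Where the relevant $t$ are spread out, the box containing $x$ shrinks by $K^{q-1}$ while their number grows by at most $K$. Where they form a few clusters, the box shrinks by about $K$ while their number grows by a bounded factor. Neither step loses a constant, and so $X$ has density about $\mu^{1-q}$ in a plank. An $n$-linear estimate supplies a further factor $\mu^{-n}$, which accounts for $p_n=q+n$.

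\section{Preliminaries for the proof of Proposition \ref{inc}}\label{s2}

In this section and the next, constants may depend on $M$.

\subsection{A Hilbert space}
Let $\|\cdot\|$ be the norm of $L^2(\R,(1+|s|/\ell^2)^{-4M}ds)$ and let $\sU_av=v(\cdot+a)$. Convolution with a Schwartz function is bounded uniformly in $\ell$, and $\|\sU_av\|=(1+O(\ell^{-2}))\|v\|$ for $|a|\le1$. If $v$ is bounded with Fourier support in $\{\frac12\le|\xi|\le2\}$, then
\begin{equation}\label{shift}
|v(0)|\lesssim\|v\|,\qquad\|\sU_av-\sU_{a'}v\|\sim|a-a'|\,\|v\|\quad(|a|,|a'|\le\tfrac1{10}).
\end{equation}
Indeed, $(e^{2\pi ia\xi}-e^{2\pi ia'\xi})/(a-a')$ and its reciprocal are uniformly smooth near that set.

Put $\bF_t(x)=F_t(x+\cdot)$, $b_t=\|\bF_t\|$ and $b=\sum_tb_t$. The hypotheses give $b_t\le\ell^C\min(h_t,A_t)$. By \eqref{shift} there is $\eta=\ell^{-C}$ such that
\begin{equation}\label{eta}
\Big\|\sum_t\bF_t\Big\|\ge\eta b>0\quad\text{and}\quad h\le b/\eta\qquad\text{on }X.
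\end{equation}

\subsection{A random tree}
As in \cite{NTV}, we average over grids. Let $K=\lceil\log\ell\rceil$ and $d_j=K^{-j}$, and let $j_*\le\ell$ be the least $j$ with $d_j\le\delta$. Choose $z_j\in[0,d_j)$, $j\ge1$, uniformly and independently. The node of level $0$ is $[0,1)$. The children of a node of level $j$ are obtained by cutting it at those points of $z_{j+1}+d_{j+1}\Z$ which are at least $d_{j+1}/2$ from both endpoints. A node of level $j$ has length in $[d_j/2,2d_j]$ and at most $4K$ children. Two of its points $t,t'$ fall in different children with probability at most $|t-t'|/d_{j+1}$.

Let $\tau$ be a node of level $j$. The following quantities are functions of $x$:
\[b_\tau=\sum_{t\in\tau}b_t,\qquad\phi_\tau=\frac1{b_\tau}\sum_{t\in\tau}\bF_t,\qquad A_\tau=\frac\delta{d_j}\sum_{t\in\tau}A_t.\]
Nodes with $b_\tau(x)=0$ are ignored. Let $\nu_\tau$ be the probability measure on $\mathcal T\cap\tau$ with masses $b_t/b_\tau$. For independent samples $t,t'$ from $\nu_\tau$ put
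\[\sa_\tau=\PP(|t-t'|\ge d_{j+4}),\qquad\scc_\tau=\E\min(1,|t-t'|/d_{j+3}).\]
Call $\tau$ \emph{spread} if every union of $n-1$ closed intervals of length $2d_{j+2}$ has $\nu_\tau$-measure at most $1-1/K$. Define the \emph{gain}
\[\kappa_\tau=\log K\ \text{ if $\tau$ is spread},\qquad\kappa_\tau=\min\Big(\frac{\log K}{2q},\,K^2\sa_\tau\Big)\ \text{ otherwise}.\]
Let $u^{(i)}_\tau=\sum_\rho\nu_\tau(\rho)\|\phi_\rho\|^2$, summed over the descendants $\rho$ lying $i$ levels below $\tau$. This is nondecreasing in $i$ and at most $1$. Put $u_\tau=u_\tau^{(K)}$ and define the \emph{defect} $\Delta_\tau\in[0,1]$ by
\[\Delta_\tau u_\tau=u_\tau-\|\phi_\tau\|^2=\sum_{\rho\ K\text{ levels below }\tau}\nu_\tau(\rho)\|\phi_\rho-\phi_\tau\|^2,\]
with $\Delta_\tau=0$ if $u_\tau=0$. Call $\tau$ \emph{terminal} at $x$ if $b_\tau\le\ell^{C_1}A_\tau$, where $C_1$ is a large constant. All nodes of level $j_*$ are terminal. Call $\tau$ \emph{regular} at $x$ if it is not terminal and $u_\tau\ge\eta^2/2$. For a parameter $\Lambda$ set
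\[W_\tau(x)=\mathbf 1_{\tau\text{ regular}}\exp\big((q-1)\kappa_\tau-\Lambda\Delta_\tau\big).\]

\section{Proof of Proposition \ref{inc}}\label{s3}

Given $x\in X$, draw $t\in\mathcal T$ with probability $b_t/b$, independently of the tree. Let $\tau_0\supset\tau_1\supset\cdots$ be the nodes containing $t$. Given also a point $t^*$, define the boxes
\[Q_i=\{y:-cd_i^{-l}\le y^{(l)}(t^*)<cd_i^{-l}\text{ for }0\le l\le n-1\},\qquad c=\tfrac1{500}.\]
The box $Q_i$ is tiled by $K^{q-1}$ translates of $Q_{i-1}$. If $y\in Q_i-Q_i$ and $|t-t^*|\le3d_i$, then $|y(t)|\le\frac1{10}$ and $|y'(t)|\le d_i^{-1}$. We need three lemmas.

\begin{lemma}[Entropy]\label{ent}
With probability at least $1-\eta^3$, we have $\log(b/b_{\tau_j})\le K^4+\sum_{i<j}\kappa_{\tau_i}$ for all $j\le j_*$.
\end{lemma}

\begin{lemma}[Coherence]\label{coh}
With probability at least $\eta^2/2$, we have $u_{\tau_j}\ge\eta^2/2$ for all $j\le j_*$, and $\sum_{j<j_*}\Delta_{\tau_j}\le K^3$.
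\end{lemma}

\begin{lemma}[Covering]\label{cov}
There is $\Lambda=K^C$ with the following property. Let $\tau$ be a node of level $i<j_*$, let $t^*\in\tau$, and let $B$ be a translate of $Q_i$. Then there are finitely many translates $B'$ of $Q_{i-1}$ and numbers $c_{B'}\ge0$ such that
\[W_\tau\mathbf 1_B\le\sum c_{B'}\mathbf 1_{B'},\qquad\sum c_{B'}|B'|\le(1+1/\ell)|B|.\]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{inc}]
For a node $\sigma$, let $\Gamma_\sigma$ be the product of $W_\tau$ over its proper ancestors. Fix $x\in X$. With probability at least $\eta^2/4$ the conclusions of Lemmas \ref{ent} and \ref{coh} both hold. In that event let $\sigma$ be the first terminal node on the path. Its proper ancestors are regular, so
\[(b/b_\sigma)^{r-1}\le(b/b_\sigma)^{q-1}\le e^{qK^4+\Lambda K^3}\Gamma_\sigma\lessapprox\Gamma_\sigma.\]
Given the tree, the path visits $\sigma$ with probability $b_\sigma/b$. Therefore, summing over nodes of level at most $j_*$,
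\begin{equation}\label{ptw}
h^r\lessapprox b^r\lessapprox\E\sum_{\sigma\text{ terminal}}b_\sigma^r\Gamma_\sigma\lessapprox\E\sum_\sigma A_\sigma^r\Gamma_\sigma\qquad\text{on }X,
\end{equation}
where $\E$ is the average over trees.

Now fix the tree, a node $\sigma$ of level $1\le j\le j_*$, and $t^*\in\sigma$. Apply Lemma \ref{cov} to the ancestors of $\sigma$ in turn, starting with its parent. This gives $\int_B\Gamma_\sigma\le(1+1/\ell)^j|B|\le e|B|$ for each translate $B$ of $Q_{j-1}$. By (c), $A_\sigma$ and $\omega$ vary by a factor at most $\ell^C$ on $B$. Since $\sigma$ contains at most $2d_j/\delta+1$ points of $\mathcal T$ and $\delta\le Kd_j$, H\"older's inequality gives
\[\int A_\sigma^r\Gamma_\sigma\,\omega\lessapprox\int A_\sigma^r\,\omega\lessapprox\sum_{t\in\sigma}\int A_t^r\,\omega.\]
This also holds for the root, where $\Gamma_\sigma=1$. Each $t$ lies in $j_*+1$ of the nodes $\sigma$, so integrating \eqref{ptw} finishes the proof.
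\end{proof}

We turn to the lemmas.

\begin{proof}[Proof of Lemma \ref{ent}]
Let $\tau=\tau_j$, $\tau'=\tau_{j+1}$ and $\pi=\nu_\tau(\tau')$. Expectations are conditional on $\tau$ and $z_1,\dots,z_j$. Define a potential by $\Psi(\tau)=\log\frac{d_j}{2|\tau|}\in[-\log4,0]$ if $\tau$ is spread, and $\Psi(\tau)=\scc_\tau\in[0,1]$ otherwise. Put
\[Y_j=\log(1/\pi)-\kappa_\tau+\Psi(\tau)-\Psi(\tau').\]
We claim that $\E\exp(Y_j/K^2)\le1+1/\ell$. Granting this, $(1+1/\ell)^{-j}\exp(K^{-2}\sum_{i<j}Y_i)$ is a nonnegative supermartingale, so it stays below $\eta^{-3}$ with probability at least $1-\eta^3$. The terms $\log(1/\pi)$ add up to $\log(b/b_{\tau_j})$, the potential telescopes, and $\log(1/\eta)\lesssim K$. The lemma follows.

\noindent\underline{Case 1: $\tau$ is spread.} Whether or not $\tau'$ is spread, $\Psi(\tau')\ge\log\frac{d_{j+1}}{2|\tau'|}$. Hence $e^{Y_j}\le|\tau'|/(\pi|\tau|)$ and $\E e^{Y_j}\le1$. Jensen's inequality gives the claim.

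\noindent\underline{Case 2: $\tau$ is not spread.} Children with $\pi<\ell^{-2}$ contribute at most $CK\ell^{-2(1-K^{-2})}\le1/\ell$ to the expectation. For the others, $Y_j\le Y_+-Y_-$, where
\[Y_+=\min(\log(1/\pi),2K)+\scc_\tau+3\cdot\mathbf 1_{\tau'\text{ spread}},\qquad Y_-=\kappa_\tau+\scc_{\tau'}.\]
We have $0\le Y_\pm\le K^2$, and $e^{v-w}\le1+2v-w/2$ for $v,w\in[0,1]$. So it is enough to show that $4\E Y_+\le\E Y_-$.

All but $1/K$ of the mass of $\nu_\tau$ lies in $2n$ children. Thus $\E\log(1/\pi)\lesssim1$ and $\E Y_+\lesssim1$, which settles the case $\kappa_\tau=\frac{\log K}{2q}$. Suppose that $\kappa_\tau=K^2\sa$, where we abbreviate $\sa=\sa_\tau$, $\scc=\scc_\tau$. The quantity $\mathsf s=\E(1-\pi)$ is the probability that two samples from $\nu_\tau$ fall in different children, so $\mathsf s\le\sa+K^{-2}\scc$. If a child with $\pi>\frac12$ is spread, then $\sa\ge\frac1{4K}$. Hence $\PP(\tau'\text{ spread})\le2\mathsf s+4K\sa$. As $\min(\log(1/\pi),2K)\le4K(1-\pi)$, we get
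\[\E Y_+\le17K\sa+2\scc.\]
On the other hand, two points less than $d_{j+4}$ apart stay in one child with probability at least $\frac12$. Therefore
\[\E\,\scc_{\tau'}\ge\E(\pi\,\scc_{\tau'})\ge\tfrac12\E\big[|t-t'|/d_{j+4}\,;\,|t-t'|<d_{j+4}\big]\ge\tfrac K2(\scc-\sa).\]
So $\E Y_-\ge K^2\sa+\frac K2(\scc-\sa)\ge4\E Y_+$, since $K$ is large.
\end{proof}

\begin{proof}[Proof of Lemma \ref{coh}]
Fix the tree and let $V_\tau=K^{-1}\sum_{i=0}^{K-1}u_\tau^{(i)}\le u_\tau$. Then
\[\E[V_{\tau_{j+1}}\mid\tau_j]=V_{\tau_j}+K^{-1}\Delta_{\tau_j}u_{\tau_j}\ge V_{\tau_j}(1+\Delta_{\tau_j}/K).\]
So $V_{\tau_j}\prod_{i<j}(1+\Delta_{\tau_i}/K)^{-1}$ is a submartingale with values in $[0,1]$. By \eqref{eta} it starts at a value at least $\eta^2$. By optional stopping, with probability at least $\eta^2/2$ it stays at least $\eta^2/2$ up to time $j_*$. In that event $u_{\tau_j}\ge\eta^2/2$ and $\sum_{j<j_*}\Delta_{\tau_j}\le2K\log(2/\eta^2)\le K^3$.
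\end{proof}

\begin{proof}[Proof of Lemma \ref{cov}]
We may assume that $\tau$ is regular at some point of $B$. Among such points choose $x_0$ at which $\Delta_\tau$ is within $\ell^{-2}$ of its infimum. Let $x=x_0+y\in B$ be any point at which $\tau$ is regular. In this proof, a prime on $\bF,b,\phi,\nu,u,\Delta$ means evaluation at $x$, and unprimed quantities are evaluated at $x_0$. Put $\sV(y)=\E|y(t)-y(t')|^2$ for independent samples $t,t'$ from $\nu_\tau$.

\noindent\fbox{Step 1: comparing $x$ with $x_0$.} We show that
\begin{equation}\label{comp}
\|\nu'_\tau-\nu_\tau\|_{TV}\lesssim\ell^{-2},\qquad\sV(y)\lesssim\Delta'_\tau+\ell^{-2}.
\end{equation}
For $t\in\tau$ we have $|y-y(t)|_t\le\delta/d_i\le1$. So (b) and (c) give $\|\bF_t'-\sU_{y(t)}\bF_t\|\le\ell^C(\delta/d_i)A_t$. For each descendant $\rho$ lying $K$ levels below $\tau$, choose $t_\rho\in\rho$ and put
\[\sU_\rho=\sU_{y(t_\rho)},\qquad\varepsilon_\rho=\sum_{t\in\rho}\|\bF'_t-\sU_\rho\bF_t\|.\]
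Let $\varepsilon=\eta^4\ell^{-10}$. We have $|y(t)-y(t_\rho)|\le2K^{-K}$ on $\rho$, and $\tau$ is not terminal at $x_0$. So by \eqref{shift}, if $C_1$ is large enough,
\[\sum_\rho\varepsilon_\rho\le\ell^CA_\tau+CK^{-K}b_\tau\le\varepsilon b_\tau.\]
Also $\sum_{t\in\rho}|b_t'-b_t|\le C\ell^{-2}b_\rho+\varepsilon_\rho$. This proves the first part of \eqref{comp}.

Call $\rho$ stable if $\varepsilon_\rho<\sqrt\varepsilon\,b_\rho$. The other $\rho$ have total mass $O(\sqrt\varepsilon)$ for both $\nu_\tau$ and $\nu'_\tau$. For stable $\rho$,
\[b'_\rho=(1+O(\ell^{-2}))b_\rho,\qquad\|\phi'_\rho-\sU_\rho\phi_\rho\|\lesssim\ell^{-2}\|\phi_\rho\|+\sqrt\varepsilon.\]
Since $u_\tau\ge\eta^2/2$, it follows that $u'_\tau\lesssim u_\tau$. Writing
\[\sU_\rho\phi_\tau-\phi'_\tau=\sU_\rho(\phi_\tau-\phi_\rho)+(\sU_\rho\phi_\rho-\phi'_\rho)+(\phi'_\rho-\phi'_\tau),\]
we obtain
\[\sum_{\rho\text{ stable}}\nu_\tau(\rho)\|\sU_\rho\phi_\tau-\phi'_\tau\|^2\lesssim(\Delta_\tau+\Delta'_\tau+\ell^{-4})u_\tau.\]
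If $\Delta_\tau\le\frac12$, then $\|\phi_\tau\|^2\ge u_\tau/2$. Comparing two stable nodes by means of \eqref{shift} then gives $\sV(y)\lesssim\Delta_\tau+\Delta'_\tau+\ell^{-4}$. If $\Delta_\tau>\frac12$ this is trivial, because $\sV(y)\le1$. As $\Delta_\tau\le\Delta'_\tau+\ell^{-2}$, we have proved \eqref{comp}.

\noindent\fbox{Step 2: $\tau$ is regular and spread at some point of $B$.} By \eqref{comp}, any $n-1$ intervals of length $2d_{i+2}$ miss a set of $\nu_\tau$-measure at least $\frac1{2K}$. Let $B_0$ be the translate of $Q_{i-1}$ which contains all $x_0+y\in B$ with $|y^{(l)}(t^*)|<cd_{i-1}^{-l}$ for $1\le l\le n-1$.

Suppose that $x\notin B_0$. For each $t'$, the polynomial $y-y(t')$, written in the variable $(t-t^*)/d_i$, has a coefficient $\gtrsim K^{1-n}$. Factoring it shows that it has size $\gtrsim K^{3(1-n)}$ on $\tau$, outside the $d_{i+2}$-neighborhoods of the real parts of its roots. Hence $\sV(y)\ge K^{-C}$. By \eqref{comp}, $W_\tau(x)\le1/\ell$ if $\Lambda$ is a large enough power of $K$. Thus
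\[W_\tau\mathbf 1_B\le K^{q-1}\mathbf 1_{B_0}+\ell^{-1}\mathbf 1_B,\]
and tiling $B$ in the last term gives the required cover.

\noindent\fbox{Step 3: the remaining case.} Put $w=(q-1)\kappa_\tau(x_0)\le\min(\frac12\log K,qK^2\sa_\tau)$. By \eqref{comp}, $\kappa_\tau(x)\le\kappa_\tau(x_0)+CK^2\ell^{-2}$, and so
\[W_\tau(x)\le(1+1/\ell)\exp(w-C^{-1}\Lambda\sV(y)).\]
Tile $B$ by translates $B'$ of $Q_{i-1}$, and fix $t,t'\in\tau$ with $|t-t'|\ge d_{i+4}$. The quotient $\frac{y(t)-y(t')}{t-t'}$ equals $y'(t^*)+\sum_{l\ge2}O(d_i^{l-1})y^{(l)}(t^*)$. It varies by $O(d_{i-1}^{-1})$ on a tile. Along a row of $K$ tiles in the direction of the coordinate $y'(t^*)$, it increases by $2cd_{i-1}^{-1}$ from each tile to the next. So on all but a fraction $O(1/K)$ of the tiles it has modulus at least $d_{i-1}^{-1}$, and there $|y(t)-y(t')|\ge K^{-5}$.

Average over such pairs $t,t'$ and use Markov's inequality. On all but a fraction $\varepsilon_0=C/K$ of the tiles we get $\sV(y)\ge\frac12K^{-10}\sa_\tau$, and hence $C^{-1}\Lambda\sV(y)\ge2w$ if $\Lambda\ge K^{13}$. The mean of $c_{B'}=\sup_{B'}W_\tau$ is therefore at most $(1+1/\ell)(\varepsilon_0e^w+(1-\varepsilon_0)e^{-w})$. The last factor is at most $1$, because $1\le e^w\le K^{1/2}\le(1-\varepsilon_0)/\varepsilon_0$.
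\end{proof}

\section{High-low set-up for Proposition \ref{rec}}\label{s4}

\subsection{Well-spaced frequencies}
Fix an admissible family at scale $N$ and let $L=\lfloor\log_2(N/\ell^2)\rfloor$. For $z$ uniform in $[0,1)$, keep $f_\theta$ if
\begin{equation}\label{space}
\operatorname{dist}(t_\theta,z+2^{-k}\Z)\ge2^{-k}/(8\ell)\qquad(0\le k\le L).
\end{equation}
This has probability at least $\frac12$, and the probability does not depend on $\theta$. Discarding terms only decreases $S$. So by Minkowski's inequality, at the cost of a factor $2^p$ in \eqref{sq}, we may assume that \eqref{space} holds for one $z$ and all $\theta$. We also assume $f\ne0$.

From now on, an interval of \emph{level} $k$ is a set $z+2^{-k}[m,m+1)$, $m\in\Z$, contained in $[z-1,z+1)$. Put $R_k=8\ell2^k$. For distinct intervals $\tau$ of level $k\le L$, the supports of the $\widehat{f_\tau}$ are $R_k^{-1}$-separated in the variable $\xi_1$.

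\subsection{The locally constant property}
We use Peetre's maximal function \cite{Pe}. Given a norm $\|\cdot\|$ on $\R^m$, $m\le n$, and an exponent $E>m$, the \emph{envelope} of $u$ is
\[u^*(x)=\sup_y|u(x+y)|(1+\|y\|)^{-E}.\]
It satisfies $u^*(x+y)\le(1+\|y\|)^Eu^*(x)$.

\begin{lemma}\label{lc}
Let $u$ be bounded, with $|(\xi-\xi_0)\cdot y|\le C\|y\|$ for all $\xi\in\supp\widehat u$ and all $y$. Then
\[\big||u(x+y)|-|u(x)|\big|\lesssim_E\|y\|(1+\|y\|)^Eu^*(x).\]
Let $w$ be the probability density proportional to $(1+\|y\|)^{-E}$. If $\Psi\ge0$, $\Psi(a)/a$ is nondecreasing and $\Psi(2a)\lesssim\Psi(a)$, then $\Psi(u^*)\lesssim_E\Psi(|u|)*w$.
\end{lemma}

\begin{proof}
After a modulation and a linear change of variables, $\xi_0=0$ and the norm is comparable to the Euclidean one. A reproducing formula gives $|\nabla u|\lesssim u^*$, and the first claim follows. Choose $y_0$ with $|u(x+y_0)|\ge\frac12(1+\|y_0\|)^Eu^*(x)$. Then $u^*(x+y_0)\le2|u(x+y_0)|$, so $|u|\ge\frac12|u(x+y_0)|$ on a ball of radius $\sim1$ about $x+y_0$. On that ball $\Psi(|u|)\gtrsim(1+\|y_0\|)^E\Psi(u^*(x))$. Now integrate against $w$.
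\end{proof}

Fix $D_0=n+1$ and $D=p_nD_0+n+1$. Let $a_\tau$ be the envelope of $f_\tau$ for the norm $\|\cdot\|_\tau$ and the exponent $D$. By Lemma \ref{lc} and \eqref{resc}, for each $k\le L$,
\begin{equation}\label{resc2}
\sum_{\tau\text{ of level }k}\int a_\tau^p\lesssim\T(2^{-k}N)\int S^p.
\end{equation}

\subsection{Truncated square functions}
Convolve $(1+s^2)^{-2D}$ with a nonnegative, even Schwartz function whose Fourier support lies in $[-1,1]$, and normalize. This gives an even probability density $\varphi\sim(1+|s|)^{-4D}$ with $|\varphi'|\lesssim\varphi$. Its Fourier transform is supported in $[-1,1]$ and is smooth away from $0$. Put $\varphi_k=R_k^{-1}\varphi(\cdot/R_k)$ and $\varphi_{j,k}=\varphi_j*\dots*\varphi_k$. By Minkowski's inequality, $\int(|s|/R_k)^{2D}\varphi_{j,k}\lesssim1$. In particular $\varphi_{j,k}$ has half of its mass in $|s|\lesssim R_k$. Applying this to $\varphi_{j,k-1}$ shows that $\varphi_{j,k}\gtrsim\varphi_k$.

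In place of pruning wave packets we use a concave truncation. Let $0<\lambda\le\infty$ and $\Phi(v)=\min(v,\lambda\sqrt v)$. For $\tau$ of level $k$, and $I$ of level at most $k$, define
\[v_\tau=|f_\tau|^2*\varphi_{0,k},\qquad h_\tau=\Phi(v_\tau),\qquad g_{I,k}=\sum_{\tau\subset I\text{ of level }k}h_\tau.\]
We write $g^\infty_{I,k}$ when $\lambda=\infty$. Lemma \ref{lc} on lines parallel to $e_1$ gives the first of the following bounds, and the properties of $\varphi_k$ give the second:
\begin{equation}\label{rad}
|f_\tau|^2\lesssim\ell v_\tau,\qquad|h_\tau(x+s)-h_\tau(x)|\lesssim\frac{|s|}{R_k}\Big(1+\frac{|s|}{R_k}\Big)^{4D}h_\tau(x).
\end{equation}
By Lemma \ref{lc} and the triangle inequality in $L^2(\varphi_{0,k})$, we have $\sqrt{v_\tau}\le\ell^Ca_\tau$ and $|\sqrt{v_\tau(x+y)}-\sqrt{v_\tau(x)}|\le\ell^C\|y\|_\tau(1+\|y\|_\tau)^Da_\tau(x)$. The function $a\mapsto\Phi(a^2)$ has Lipschitz constant at most $2\Phi(a_0^2)/a_0$ on $[0,a_0]$. Hence
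\begin{equation}\label{lip}
h_\tau\le\ell^C\Phi(a_\tau^2),\qquad|h_\tau(x+y)-h_\tau(x)|\le\ell^C\|y\|_\tau(1+\|y\|_\tau)^{2D}\Phi(a_\tau(x)^2).
\end{equation}

\begin{lemma}[Low lemma]\label{low}
For $k<k'\le L$ we have $g_{I,k}*\varphi_{k+1,k'}\le g_{I,k'}$.
\end{lemma}

\begin{proof}
Let $\tau',\tau''$ be the halves of an interval $\tau$ of level $k$. The separation of frequencies gives $v_\tau*\varphi_{k+1}=v_{\tau'}+v_{\tau''}$. Since $\Phi$ is concave and subadditive, $h_\tau*\varphi_{k+1}\le h_{\tau'}+h_{\tau''}$. Sum and iterate.
\end{proof}

\subsection{High-frequency analysis}
Let $m_1=\lceil3\log_2\ell\rceil$. For $k\le L-m_1$, let $Z_{I,k}$ equal $g_{I,k}$ on the set where
\[g_{I,k}>(1+1/\ell)\max(g_{I,k+1},g_{I,k+m_1}),\]
and $0$ elsewhere. Downward induction on $k$ gives, for $k\le k'\le L-m_1+1$,
\begin{equation}\label{tele}
g_{I,k}\le e\max_{k'\le j<k'+m_1}g_{I,j}+e\sum_{k\le j<k'}Z_{I,j}.
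\end{equation}

\begin{lemma}[High lemma]\label{high}
Let $1\le r\le q$. Suppose that $\omega\ge0$ satisfies $\omega(x+y)\lesssim(1+\|y\|_\tau)^D\omega(x)$ for each $\tau\subset I$ of level $k$. Then, summing over these $\tau$,
\[\int Z_{I,k}^r\,\omega\lessapprox\sum_\tau\int\Phi(a_\tau^2)^r\omega.\]
\end{lemma}

\begin{proof}
Write $g=g_{I,k}$. Take a Schwartz function $\chi$ with $\widehat\chi=1$ on $[-1,1]$ and $\supp\widehat\chi\subset[-2,2]$. Put $\chi_\rho=\rho^{-1}\chi(\cdot/\rho)$ and $\rho_\pm=2^{\pm m_1}R_k$. Since $\chi_{\rho_-}*\varphi_{k+1}=\varphi_{k+1}$,
\[g-g*\varphi_{k+1}=(g-g*\chi_{\rho_-})+g*(\chi_{\rho_+}-\chi_{\rho_+}*\varphi_{k+1})+\sum_\rho g*\psi_\rho.\]
Here $\rho$ runs over the numbers $2^i\rho_-$ in $[\rho_-,\rho_+)$, and $\psi_\rho=(\chi_\rho-\chi_{2\rho})-(\chi_\rho-\chi_{2\rho})*\varphi_{k+1}$.

By \eqref{rad}, the first term is $O(\ell^{-3}g)$. The kernel in the second term is $O(2^{-m_1}\varphi_{k+m_1})$. To see this, write it as $\int(\chi_{\rho_+}(s)-\chi_{\rho_+}(s-u))\varphi_{k+1}(u)\,du$. Use the mean value theorem where $|u|\le\max(\rho_+,|s|/2)$, and the decay of $\varphi_{k+1}$ elsewhere. By Lemma \ref{low}, the second term is thus $O(\ell^{-3}g_{I,k+m_1})$. Where $Z_{I,k}\ne0$, the left side is at least $g/(\ell+1)$, again by Lemma \ref{low}. At each such point, therefore, $|g*\psi_\rho|\ge\ell^{-2}g$ for one of the $2m_1$ values of $\rho$.

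Fix $\rho$. The function $\rho\psi_\rho(\rho\,\cdot)$ has Fourier support in $\{\frac12\le|\xi|\le2\}$, and each of its Schwartz seminorms is at most a power of $\ell$. Translate $t$ so that $I\subset[0,1)$; this acts on $\R^n$ by a linear map fixing $e_1$. Let $\delta=2^{-k}$, let $t$ be the left endpoint of $\tau$, and put
\[F_t(x)=(h_\tau*\psi_\rho)(\rho x),\qquad h_t(x)=h_\tau(\rho x),\qquad A_t(x)=\ell^C\Phi(a_\tau(\rho x)^2).\]
The norms $\|\rho y\|_\tau$ and $|y|_t$ agree up to a factor $\ell^C$. So \eqref{rad} and \eqref{lip} verify the hypotheses of Proposition \ref{inc}, with the weight $\omega(\rho\,\cdot)$ and with $M=M(n)$. Apply it and sum over $\rho$.
\end{proof}

\subsection{A majorant for the fine scales}
Let $k_1=\lfloor L/(2n)\rfloor$ and $k_0=\lfloor k_1/n\rfloor$. Define
\[G(x)=\max_{k_1\le j\le L}\ \max_{I\text{ of level}\le j}\ \sup_y\,g^\infty_{I,j}(x+y)(1+\|y\|_{I,j})^{-D_0}.\]
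Then $G>0$ and $G(x+y)\le(1+C2^{-k_1}|y|)^{D_0}G(x)$.

\begin{lemma}\label{G}
We have $\int G^{p/2}\lessapprox\T(2^{-k_1}N)\int S^p$.
\end{lemma}

\begin{proof}
Lemma \ref{lc} applies to $g^\infty_{I,j}$ with the norm $\|\cdot\|_{I,j}$. So it suffices to bound $\sum_I\int(g_{I,j}^\infty)^{p/2}$ for each $j\ge k_1$, with $I$ running over one level. If $j>L-m_1$, then $g^\infty_{I,j}\le\ell^CS_I^2*\varphi_{0,j}$ by Cauchy--Schwarz, and Young's inequality applies. For the other $j$ use \eqref{tele} with $k'=L-m_1+1$. Then use Lemma \ref{high} with $\lambda=\infty$, $r=p/2\le q$ and $\omega=1$, followed by \eqref{resc2}.
\end{proof}

\section{Proof of Proposition \ref{rec}}\label{s5}

\subsection{Bounding a level set}
Let $C_2$ be a large constant and let $C_3=3C_2$. For powers of two $\alpha,\beta$ with $\alpha^2\ge\ell^{C_3}\beta$, set
\[U=U_{\alpha,\beta}=\{\alpha\le|f|<2\alpha,\ \beta\le G<2\beta\},\qquad\lambda=\ell^{C_2}\beta/\alpha.\]
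The functions $g_{I,j}$ are now formed with this $\lambda$. Let $w_{I,j}$ be the probability density proportional to $(1+\|y\|_{I,j})^{-D}$, and put $\sg_{I,j}=g_{I,j}*w_{I,j}$. By the definition of $G$ and \eqref{tele},
\begin{equation}\label{sg}
\sg_{I,j}\lesssim G\quad(j\ge k_1),\qquad\sg_{I,j}\lesssim G+\sum_{j\le j'<k_1}Z_{I,j'}*w_{I,j}\quad(j<k_1).
\end{equation}

\begin{lemma}\label{broad}
The set $U$ is a union of sets $U_{I,j}$, where $j<k_1$ and $I$ has level at most $j$, with the following properties. If $x_0\in U_{I,j}$ and $B=\{x:\|x-x_0\|_{I,j}\le1\}$, then
\[\sg_{I,j}(x_0)>\ell\beta\qquad\text{and}\qquad|U_{I,j}\cap B|\le\ell^C(\beta/\alpha^2)^n|B|.\]
\end{lemma}

We first complete the proof of the proposition, and prove the lemma afterwards.

\begin{proof}[Proof of Proposition \ref{rec}]
Put $n'=np/p_n$ and $r=qp/p_n$. Then $n'+r=p$, $n'\le n$ and $1\le r\le q$. Both $n'$ and $r-n'$ are $\sim1$. Define
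\[\omega_\beta=\min(G/\beta,\beta/G)^{p_n},\qquad\omega_{\beta,j}=\omega_\beta\ \text{ if }j<k_0,\qquad\omega_{\beta,j}=1\ \text{ if }j\ge k_0.\]
If $j<k_0$, then $|y|\lesssim2^{k_1}\|y\|_{I,j}$, so that
\begin{equation}\label{om}
\omega_\beta(x+y)\lesssim(1+\|y\|_{I,j})^{D-n-1}\omega_\beta(x),\qquad\omega_\beta*w_{I,j}\lesssim\omega_\beta.
\end{equation}

Cover $U_{I,j}$ by boundedly overlapping boxes $B$ as in Lemma \ref{broad}. By \eqref{sg}, each box has an index $j'\in[j,k_1)$ such that $Z_{I,j'}*w_{I,j}\gtrsim\beta$ at its center, and hence on all of $B$. Also $\omega_{\beta,j'}\gtrsim1$ on $B$. Jensen's inequality and \eqref{om} give
\[\beta^r\sum_B|B|\lesssim\sum_{j\le j'<k_1}\int Z_{I,j'}^r\,\omega_{\beta,j'}.\]
Apply Lemmas \ref{broad} and \ref{high} and sum over $I$ and $j$. Since $\alpha^p(\beta/\alpha^2)^n\beta^{-r}\le\alpha^p(\beta/\alpha^2)^{n'}\beta^{-r}\le\ell^C\lambda^{n'-r}$, we obtain
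\begin{equation}\label{level}
\alpha^p|U_{\alpha,\beta}|\lessapprox\sum_{j<k_1}\ \sum_{\tau\text{ of level }j}\int a_\tau^p\,\min\Big(\Big(\frac{a_\tau}\lambda\Big)^{r-n'},\Big(\frac\lambda{a_\tau}\Big)^{n'}\Big)\,\omega_{\beta,j}.
\end{equation}
By Cauchy--Schwarz and \eqref{rad}, $|f|^2\lesssim\ell2^{k_1}G$. So only $O(\ell)$ values of $\alpha^2/\beta$ occur. For each of them, $\lambda$ runs through a geometric progression. Let $H\ge1$. We sum the right side of \eqref{level} over $\alpha,\beta$ in three parts.

\noindent\underline{Case 1: $j\ge k_0$.} The sum of the minimum over $\lambda$ is $O(1)$. By \eqref{resc2}, the contribution is $\lessapprox\T(2^{-k_0}N)\int S^p$.

\noindent\underline{Case 2: $j<k_0$ and $a_\tau>H\lambda$.} The sum over $\lambda$ is now $O(H^{-n'})$, so the contribution is $\lessapprox H^{-n'}\T(N)\int S^p$. Choose $H\lessapprox1$ so large that this part contributes at most $2^{-p-1}\T(N)\int S^p$ to $\int|f|^p$.

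\noindent\underline{Case 3: $j<k_0$ and $a_\tau\le H\lambda$.} Since $r\ge1$ and $\lambda^2\le\beta$, the integrand is at most $H^{2r}\beta^{p/2-1}a_\tau^2\omega_\beta$. We use Lemma \ref{lc} and \eqref{om}, then the bound $\omega_\beta\le\ell^C\omega_\beta*\varphi_{0,k_1}$, and then the separation of frequencies:
\[\sum_\tau\int a_\tau^2\omega_\beta\lesssim\sum_\tau\int|f_\tau|^2\omega_\beta\le\ell^C\int\Big(\sum_\tau|f_\tau|^2*\varphi_{0,k_1}\Big)\omega_\beta\le\ell^C\int G\,\omega_\beta.\]
As $\sum_\beta\beta^{p/2-1}G\omega_\beta\lesssim G^{p/2}$, the contribution is $\lessapprox\int G^{p/2}$.

Outside the sets $U_{\alpha,\beta}$ we have $|f|^2\le\ell^CG$. Apply Lemma \ref{G} and restore the factor $2^p$ from the reduction to \eqref{space}. Every admissible family at scale $N$ then satisfies
\[\int|f|^p\le\Big(\exp((\log\ell)^C)\,\T(2^{-k_0}N)+\tfrac12\T(N)\Big)\int S^p,\]
and $2^{k_0}\ge N^{1/(4n^2)}$. The same argument applies at each large scale below $N$, and bounded scales are trivial. Taking the supremum and absorbing $\frac12\T(N)$ proves the proposition.
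\end{proof}

\subsection{Proof of Lemma \ref{broad}}
The usual broad-narrow inequality loses a constant at every scale. To avoid this, we allow the $n$ transverse intervals to be separated at different scales. Put $\alpha_0=\ell^{-3n}\alpha$ and $m_2=\lceil n\log_2\ell\rceil$. Note that $\lambda\le\alpha_0$.

\noindent\fbox{Step 1: choosing $n$ intervals.} Fix $x\in U$. By \eqref{rad}, every interval $\tau$ with level in $[k_1,L]$ has $|f_\tau(x)|^2\lesssim\ell\beta$, and so $|f_\tau(x)|<\alpha_0$. Suppose that $|f_I(x)|\ge a\ge2\alpha_0$. Then $I$ contains an interval both of whose halves $\tau$ satisfy $|f_\tau(x)|\ge a/(2\ell)$. Otherwise, always passing to the half with the larger value would lead to an interval of level $k_1$ with value at least $a/2$.

Start from an interval of level $0$ with value at least $\alpha/2$, and apply this $n-1$ times, each time inside one of the halves just found. By pigeonholing we obtain intervals $I_n\supset\dots\supset I_2$ and $J_1,\dots,J_n$ such that, with $I_1=I_2$ and $s_m=|I_m|$:
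\begin{enumerate}
\item $J_m\subset I_m$, $|J_m|=2^{-m_2}s_m$ and $|f_{J_m}(x)|\ge\alpha_0$;
\item for $m\ge2$, one half of $I_m$ contains $J_m$, and the other contains $J_1,\dots,J_{m-1}$.
\end{enumerate}
Call this a \emph{configuration}. All of its intervals have level below $k_1$. Fix in each $J_m$ one of the points $t_\theta$, and call it $t_m$. By \eqref{space}, $|t_m-t_l|\ge s_{\max(m,l)}/(8\ell)$ for $l\ne m$. Put
\[\Pi_m=\prod_{l\ne m}s_{\max(m,l)},\qquad2^{e_m}=\Pi_m/\Pi_1=\prod_{2\le l<m}s_m/s_l.\]
Then $e_1=e_2=0$ and $0\le e_m\le(n-2)k_1$, so all levels used below are at most $L$.

\noindent\fbox{Step 2: a stopping time.} Consider the integers $k$ between the level of $J_1$ and $k_1$ such that $\sg_{I_i,k+e_i}(x)>\ell\beta$ for some $i$. By Lemma \ref{lc} and \eqref{rad}, for any $I$ and $j$,
\begin{equation}\label{env}
\sum_{\tau\subset I\text{ of level }j}\Phi\big((f_\tau^*)^2\big)\lesssim\ell\,\sg_{I,j},
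\end{equation}
where the envelopes are taken for $\|\cdot\|_{I,j}$ and $D$. Since $\Phi(\alpha_0^2)=\lambda\alpha_0=\ell^{C_2-3n}\beta$, the level of $J_1$ is one such $k$. Take the largest $k$ and a corresponding $i$. Put $I=I_i$ and $j=k+e_i$, and place $x$ in $U_{I,j}$. By \eqref{sg} we have $j<k_1$. Hence
\begin{equation}\label{stop}
\sg_{I,j}(x)>\ell\beta,\qquad\sg_{I_m,k+1+e_m}(x)\le\ell\beta\quad\text{for all }m.
\end{equation}
In particular $\sg_{I,j+1}\le\ell\beta$ on $U_{I,j}$.

It remains to bound $|U_{I,j}\cap B|$. At the cost of $\ell^C$ we fix $s_2,\dots,s_n$, $k$ and $i$. Each $J_1\subset I$ then belongs to at most $\ell^C$ configurations.

\noindent\fbox{Step 3: an $n$-linear estimate.} Fix a configuration. Put $\delta_m=2^{-(k+1+e_m)}\le|J_m|$ and $\|y\|_*=\max_m\delta_m|y(t_m)|$. The Lagrange polynomial of the node $t_l$ is bounded by $(8\ell)^{n-1}\Pi_m/\Pi_l$ on $I_m$, and $\delta_m\Pi_m$ does not depend on $m$. This gives the first of the bounds
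\begin{equation}\label{lag}
\delta_m\sup_{I_m}|y|\lesssim\ell^{n-1}\|y\|_*,\qquad\delta_m\sup_{t\in J_m}|y(t)-y(t_m)|\le\tfrac12\|y\|_*.
\end{equation}
The second follows from the first by Markov's inequality for polynomials. For $\tau\subset J_m$ of length $\delta_m$, let $\tilde a_\tau$ be the envelope of $f_\tau$ for $\|\cdot\|_*$ and the exponent $D+n+1$. Let $B_*=\{x:\|x-x_1\|_*\le1\}$, and let $\mathcal S_m$ be any set of such $\tau\subset J_m$. We claim that
\begin{equation}\label{multi}
\int_{B_*}\prod_{m=1}^n\Big|\sum_{\tau\in\mathcal S_m}f_\tau\Big|^2\lesssim|B_*|\prod_{m=1}^n\sum_{\tau\in\mathcal S_m}\tilde a_\tau(x_1)^2.
\end{equation}
Take a Schwartz function $\Xi$ adapted to $B_*$, with $|\Xi|\ge1$ on $B_*$ and with Fourier support in the dual box. Suppose that the Fourier supports of $\Xi\prod f_{\tau_m}$ and $\Xi\prod f_{\tau_m'}$ meet. If $c_m,c_m'$ are the centers of $\tau_m,\tau'_m$, then
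\[\Big|\sum_m\int_{c_m}^{c_m'}y(t)\,dt\Big|\lesssim\|y\|_*\qquad\text{for all }y.\]
Choose $y$ with $y(t_m)=\pm\delta_m^{-1}$, the sign being that of $c'_m-c_m$. By \eqref{lag} we get $|c_m-c'_m|\lesssim\delta_m$ for each $m$. The Fourier supports therefore have bounded overlap, and \eqref{multi} follows from Plancherel's theorem.

\noindent\fbox{Step 4: summation.} Let $U'$ be the part of $U_{I,j}\cap B$ which belongs to the fixed configuration. Cover it by boxes $B_*$ whose centers $x_1\in U'$ are $1$-separated in $\|\cdot\|_*$. By \eqref{lag}, \eqref{env} and \eqref{stop},
\[\sum_{\tau\subset J_m}\Phi(\tilde a_\tau(x_1)^2)\le\ell^C\beta,\]
where $C$ does not depend on $C_2$. So the $\tau\subset J_m$ with $\tilde a_\tau(x_1)>\lambda$ contribute at most $\ell^C\beta/\lambda\le\alpha_0/2$ to $|f_{J_m}|$ on $B_*$, if $C_2$ is large enough. Apply \eqref{multi} to the remaining $\tau$, for which $\tilde a_\tau(x_1)^2=\Phi(\tilde a_\tau(x_1)^2)$. Use the last display for $m\ge2$, and Lemma \ref{lc} with \eqref{rad} for $m=1$. This gives
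\[|U'\cap B_*|\le\ell^C\alpha^{-2n}\beta^{n-1}\int g_{J_1,k+1}(x)(1+\|x-x_1\|_*)^{-D-n-1}dx.\]
By \eqref{lag}, the sum of the last weight over $x_1$ is at most $\ell^C\Omega(x)$, where $\Omega(x)=(1+\|x-x_0\|_{I,j})^{-D}$. Summing also over configurations, and noting that $\sum_{J_1}g_{J_1,k+1}=g_{I,k+1}$, we get the bound
\[\ell^C\alpha^{-2n}\beta^{n-1}\int g_{I,k+1}\,\Omega.\]
If $k<j$, then $\Omega\le\ell^C\,\Omega*\varphi_{k+2,j+1}$. So by Lemma \ref{low}, or trivially if $k=j$,
\[\int g_{I,k+1}\,\Omega\le\ell^C\int g_{I,j+1}\,\Omega\le\ell^C|B|\,\sg_{I,j+1}(x_0)\le\ell^C\beta|B|.\]
This proves Lemma \ref{broad}. \qed

\section{Proof of Theorem \ref{lower}}\label{s6}

We combine the usual example of wave packets through the origin with the sets used in \cite{ACK} to show that the singular integral of Tarry's problem diverges. Let $p=p_n$, let $N$ be large, and write $e(s)=e^{2\pi is}$. Let $t_\theta$ be the left endpoint of $I_\theta$. Let $\widehat{\psi_\theta}\ge0$ be a bump function of integral $1$ adapted to $\{\sum_j\lambda_j\gamma^{(j)}(t_\theta):|\lambda_j|\le\frac13N^{-j}\}$. Then
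\[f_\theta(x)=\psi_\theta(x)\,N\int_{I_\theta}e(x\cdot\gamma(t))\,dt\]
has Fourier support in $\theta$, and $|f_\theta(x)|\lesssim(1+\|x\|_{I_\theta})^{-10n}$.

Let $\mu(x)=\#\{\theta:\|x\|_{I_\theta}\le1\}$. Since $S^2(x)\lesssim\sum_{i\ge0}2^{-20ni}\mu(2^{-i}x)$, we have $\int S^p\lesssim\int\mu^{p/2}$. The set $\{t:|x(t)|\le N\}$ has $O(1)$ components. So if $\mu(x)\ge N/A$, where $1\le A\le N$, then $|x(t)|\le N$ on one of $O(A)$ fixed intervals of length $\sim1/A$. Each interval confines $x$ to a set of volume $O(N^nA^{q-1})$. Summing over dyadic $A$ and using $q>p/2$,
\[\int S^p\lesssim\sum_A(N/A)^{p/2}N^nA^q\lesssim N^p.\]

For $|x|\le N^{1/2}$ we have $f(x)=N\int_0^1e(x\cdot\gamma(t))\,dt+O(N^{1/2})$. Let $c>0$ be small. For dyadic $\delta\in[N^{-1/(3n)},c]$, let $X_\delta$ be the set of $x$ for which
\[x\cdot\gamma(t)=x\cdot\gamma(t_0)+a_n\Big(\frac{t-t_0}\delta\Big)^n+\sum_{j=1}^{n-2}a_j\Big(\frac{t-t_0}\delta\Big)^j\]
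with $\frac14\le t_0\le\frac34$, $1\le a_n<2$ and $|a_j|\le c$ for $j\le n-2$. These $n$ parameters are determined by $x$, and the Jacobian is $\sim\delta^{-2n-(n-1)(n-2)/2}=\delta^{-p}$. Hence $|X_\delta|\sim\delta^{-p}$. The sets $X_\delta$ lie in $\{|x|\le N^{1/2}\}$, and they are disjoint because $x_n=a_n\delta^{-n}$.

On $X_\delta$ substitute $t=t_0+\delta u$. By integration by parts, the range $|u|\ge u_0\ge1$ contributes $O(\delta u_0^{1-n})$, uniformly for small $c$. Therefore $\delta^{-1}|\int_0^1e(x\cdot\gamma(t))\,dt|$ tends uniformly to $|\int_\R e(a_nu^n)\,du|\sim1$ as $c\to0$. For a suitable $c$ we thus have $|f|\gtrsim N\delta$ on $X_\delta$. Each of the $\sim\log N$ values of $\delta$ contributes $\gtrsim N^p$ to $\int|f|^p$, and the theorem follows. \qed

\end{document}
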